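# The four-strand equations for quantum wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit necessary and sufficient conditions for an arbitrary deformed quantum wreath product to have a PBW basis. Such conditions were known when the braid relation is undeformed (Lai–Nakano–Xiang) and for TIC algebras (Minets). The missing case is governed by the four-strand ambiguity. We reduce this ambiguity to seven explicit equations and show that none of them can be omitted. As consequences, we obtain two extensions of Minets's Yang–Baxter criterion and a family of PBW algebras parametrized by cyclic 2-cocycles.

## 1. Introduction

### 1.1. The problem

Let $\Bbbk$ be a commutative ring and $F$ a unital associative $\Bbbk$-algebra. A *datum* consists of:

- a unital algebra endomorphism $\sigma$ of $F^{\otimes2}$;
- a linear endomorphism $\rho$ of $F^{\otimes 2}$ with $\rho(ab)=\sigma(a)\rho(b)+\rho(a)b$;
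- elements $S,R\in F^{\otimes2}$ and $C,\bar C,D,\bar D,E\in F^{\otimes3}$.

A subscript $i$ places an element or operator in consecutive tensor factors starting at the $i$-th. Multiple subscripts denote products, as in $\sigma_{12}=\sigma_1\sigma_2$ and $H_{121}=H_1H_2H_1$.

The *deformed quantum wreath product* $\mathcal H_n$ [M, §3] is generated by $A=F^{\otimes n}$ and $H_1,\dots,H_{n-1}$, with relations
$$H_ia=\sigma_i(a)H_i+\rho_i(a),\qquad H_i^2=S_iH_i+R_i,\qquad H_iH_j=H_jH_i\quad(|i-j|>1),$$
$$H_{i+1}H_iH_{i+1}=H_iH_{i+1}H_i+X_i,$$
where
$$X_i=C_iH_iH_{i+1}+\bar C_iH_{i+1}H_i+D_iH_i+\bar D_iH_{i+1}+E_i .$$
Choose a reduced word for each $w\in\mathfrak S_n$. We say that $\mathcal H_n$ *is PBW* if the corresponding products $H_w$ form a basis of $\mathcal H_n$ as a left $A$-module.

### 1.2. Previous results

Lai, Nakano and Xiang [LNX] found explicit conditions for the PBW property when $X=0$ and $\sigma$ is an automorphism. Their conditions involve at most three strands.

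Elias [E] proved a diamond lemma for Hecke-type algebras over commutative base rings. It lists the ambiguities to be resolved, including one on four strands, and leaves their resolution to each application. See [G1, G2] for recent rewriting frameworks, and [ER] for rank three obstructions in a different family of deformations.

Minets [M] describes the conditions imposed by the four-strand ambiguity as "prohibitively complicated to unwind". He avoids them for *TIC algebras*, which are defined by three hypotheses:

- **(H1)** $\sigma(a\otimes b)=\phi(b)\otimes\psi(a)$ for commuting automorphisms $\phi,\psi$ of $F$.
- **(H2)** There is a central $c\in F$, fixed by $\phi$ and $\psi$, such that $c_1-c_2$ is not a zero divisor.
- **(H3)** $\rho=\rho_r$, where $\rho_r(a)=ra-\sigma(a)r$, and $r$ is fixed by $\phi\otimes\phi$ and $\psi\otimes\psi$. The element $r$ may lie in a localization.

Put
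$$Y=r_1r_2+\sigma_1(r_2r_1)-r_2\sigma_1(r_2),\qquad \bar Y=r_2r_1+\sigma_2(r_1r_2)-r_1\sigma_2(r_1),$$
$$B=r_1\sigma_2(r_1)r_2-r_2\sigma_1(r_2)r_1+\sigma_2(r_1)R_2-\sigma_1(r_2)R_1 .$$
Call $x$ *$g$-central* if $xa=g(a)x$ for all $a$. Say that $x\in F^{\otimes m}$ *slides* if $\sigma_{1\cdots m}(x_1)=x_2$ and $\sigma_{m\cdots1}(x_2)=x_1$.

The main theorem of [M] states that a TIC algebra is PBW if and only if $\gamma=R+\sigma(r)r$ is $\sigma^2$-central, is $\sigma$-invariant and slides, and
$$S=r+\sigma(r),\qquad C=\bar C=0,\qquad D=-Y,\qquad \bar D=\bar Y,\qquad E=B.$$
Minets also gives a version in symmetric tensor categories. We work with ordinary algebras throughout.

### 1.3. The general criterion

The *mirror* of a formula on $m$ strands is obtained by two substitutions. Replace $i$ by $m-i$ in $\sigma_i,\rho_i,S_i,R_i,H_i$. Replace $(C_i,\bar C_i,D_i,\bar D_i,E_i)$ by $-(\bar C_j,C_j,\bar D_j,D_j,E_j)$, where $j=m-1-i$. This permutes the defining relations up to sign.

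**Two-strand equations** (for all $a\in F^{\otimes2}$):
$$\begin{aligned}
&\text{(Q1)}&&\sigma^2(a)S+\sigma\rho(a)+\rho\sigma(a)=S\sigma(a),\\
&\text{(Q2)}&&\sigma^2(a)R+\rho^2(a)=S\rho(a)+Ra,\\
&\text{(Q3)}&&\sigma(S)S+\rho(S)+\sigma(R)=S^2+R,\\
&\text{(Q4)}&&\sigma(S)R+\rho(R)=SR.
\end{aligned}$$

**Three-strand equations.** Put $U=S_1+\sigma_1(\bar C_1)$, with mirror $\bar U=S_2-\sigma_2(C_1)$. The equations are the following, for all $a\in F^{\otimes3}$, *together with their mirrors*:
$$\begin{aligned}
&\text{(B0)}&&\sigma_{212}=\sigma_{121},\\
&\text{(B1)}&&\sigma_{212}(a)C+\rho_2\sigma_{12}(a)=C\sigma_{12}(a)+\sigma_{12}\rho_1(a),\\
&\text{(B2)}&&\sigma_{212}(a)D+\rho_2\sigma_1\rho_2(a)=D\sigma_1(a)+\sigma_1\rho_2\sigma_1(a)S_1+\rho_{12}\sigma_1(a)\\
&&&\qquad+\sigma_1\rho_{21}(a)+C\sigma_1\rho_2(a)+\bar C\rho_2\sigma_1(a),\\
&\text{(B3)}&&\sigma_{212}(a)E+\sigma_2\rho_1\sigma_2(a)R_2+\rho_{212}(a)=Ea+\sigma_1\rho_2\sigma_1(a)R_1+\rho_{121}(a)\\
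&&&\qquad+C\rho_{12}(a)+\bar C\rho_{21}(a)+D\rho_1(a)+\bar D\rho_2(a),\\
&\text{(B4)}&&\sigma_{21}(S_2)-\bar C=U,\\
&\text{(B5)}&&U\bar C+\sigma_{21}(R_2)=R_1+\rho_1(\bar C),\\
&\text{(B6)}&&UC+\rho_2\sigma_1(S_2)=C\sigma_1(S_2)+\sigma_1(C)S_1+\rho_1(C)+D+\sigma_1(\bar D),\\
&\text{(B7)}&&UD+\rho_2\sigma_1(R_2)=C\sigma_1(R_2)+\sigma_1(D)S_1+\rho_1(D)+\sigma_1(E),\\
&\text{(B8)}&&U\bar D+\sigma_2\rho_1(S_2)S_2+\rho_{21}(S_2)+\sigma_2\rho_1(R_2)\\
&&&\qquad=C\rho_1(S_2)+\sigma_1(C)R_1+\bar DS_2+\rho_1(\bar D)+E,\\
&\text{(B9)}&&UE+\sigma_2\rho_1(S_2)R_2+\rho_{21}(R_2)=C\rho_1(R_2)+\bar DR_2+\sigma_1(D)R_1+\rho_1(E).
\end{aligned}$$

These are routine overlap conditions. For $X=0$ they are the conditions of [LNX]. The substance of the criterion is the next list.

**Four-strand equations.** In $F^{\otimes4}$ put
$$\pi=\sigma_{123},\qquad\beta=\sigma_1(C_2),\qquad\kappa=\rho_3(\bar C_1),\qquad G=D_2+\sigma_2\rho_3(C_1),$$
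$$P=C_2+\sigma_{23}(C_1),\qquad \bar P=\bar C_1+\sigma_{21}(\bar C_2).$$
The seven equations are the following five and the mirrors (Z1′), (Z4′) of (Z1), (Z4):
$$\begin{aligned}
&\text{(Z1)}&&\sigma_1(P)=P,\\
&\text{(Z2)}&&C_1+\bar C_2=\sigma_{321}(C_2)+\pi(\bar C_1),\\
&\text{(Z3)}&&P\bar P-\bar PP=\rho_1(P)+\rho_3(\bar P),\\
&\text{(Z4)}&&\bar D_2+\rho_2\sigma_3(C_1)+\sigma_3(C_1\beta)+(\beta+\pi(C_1))C_1+(\pi(\bar C_1)-C_1)\sigma_3(C_1)\\
&&&\qquad=\pi(\bar D_1)+\sigma_3\rho_2(\beta)+\sigma_3(C_1)S_3+\rho_3(C_1),\\
&\text{(Z5)}&&\sigma_{21}(D_2)\bar U+P\sigma_{21}(D_2)+(\bar C_2-\sigma_{321}(C_2))\sigma_1(D_2)+\rho_2\sigma_1(D_2)\\
&&&\qquad=\sigma_1(G)U+\sigma_3(\bar P)G+\rho_1(G)+\rho_3\sigma_{21}(D_2)+\sigma_{12}\rho_3(D_1)\\
&&&\qquad\quad+\sigma_1\big(\bar C_2\kappa+\sigma_2(\kappa)S_2+\rho_2(\kappa)\big).
\end{aligned}$$

We call the three lists (Q), (B) and (Z).

**Theorem A.** *For every $F$ and every datum:*

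1. *$\mathcal H_2$ is PBW if and only if (Q) holds.*
2. *$\mathcal H_3$ is PBW if and only if (Q) and (B) hold.*
3. *For $n\ge4$, $\mathcal H_n$ is PBW if and only if (Q), (B) and (Z) hold.*

None of (H1)–(H3) is assumed, and $\sigma$ need not be invertible.

The parameters $R$ and $E$ do not occur in (Z). In particular, three strands suffice whenever $X=E$, as for quiver Hecke algebras. If $C=\bar C=0$, then (Z) reduces to $\bar D_2=\sigma_{123}(\bar D_1)$, $D_1=\sigma_{321}(D_2)$ and
$$\sigma_{21}(D_2)S_2-\sigma_1(D_2)S_1=\rho_1(D_2)-\rho_2\sigma_1(D_2)+\rho_3\sigma_{21}(D_2)+\sigma_{12}\rho_3(D_1).\tag{1}$$

**Theorem B.** *Over any field of characteristic zero, for each of the seven equations (Z) there is a datum with $\dim F=4$ which violates that equation and satisfies (Q), (B) and the other six.*

### 1.4. Yang–Baxter forms

The next theorem removes (H1) and (H2) from Minets's criterion. Two new parameters $\Delta$ and $\Gamma$ appear. Under (H1), an element $r$ slides exactly when it has the invariance in (H3).

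**Theorem C.** *Let $F$ be arbitrary and $\sigma$ any automorphism with $\sigma_{121}=\sigma_{212}$. Suppose that $\rho=\rho_r$ for a sliding element $r\in F^{\otimes2}$, and that $C=\bar C=0$. For $n\ge4$, $\mathcal H_n$ is PBW if and only if*
$$S=r+\sigma(r)+\Delta,\qquad R=\gamma-\sigma(r)r-\Delta r,\qquad E=B-\Gamma r_1+\sigma_2(\Gamma)r_2,$$
$$D=-Y-\sigma_1(r_2)\Delta_1+\Gamma,\qquad \bar D=\bar Y+\sigma_2(r_1)\Delta_2-\sigma_2(\Gamma)$$
*for sliding elements $\Delta,\gamma\in F^{\otimes2}$ and $\Gamma\in F^{\otimes3}$ which are respectively $\sigma$-, $\sigma^2$- and $\sigma_{12}$-central and satisfy*
$$\sigma(\gamma)=\gamma,\quad \sigma_{12}(\Gamma)=\Gamma,\quad(\sigma(\Delta)-\Delta)\gamma=0,\quad(\sigma(\Delta)-\Delta)_1\Gamma_2=0.$$

If instead we keep (H1) and (H2), then (H3) can be dropped.

**Theorem D.** *Let $F$ be flat over $\Bbbk$, and assume (H1) and (H2). Then $\rho=\rho_r$ for $r=\rho(c_1)/(c_1-c_2)$. For $n\geq3$, $\mathcal H_n$ is PBW if and only if $\gamma=R+\sigma(r)r$ is $\sigma^2$-central, is $\sigma$-invariant and slides, and*
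$$S=r+\sigma(r),\qquad C=r_2-\sigma_{12}(r_1),\qquad\bar C=\sigma_{21}(r_2)-r_1,$$
$$D=-Y-C\sigma_1(r_2)-\bar Cr_2,\qquad\bar D=\bar Y-Cr_1-\bar C\sigma_2(r_1),$$
$$E=B+C\sigma_1(r_2)r_1+\bar C\sigma_2(r_1)r_2 .$$

**Method.** A priori the four-strand obstruction has 23 coefficients. We show that its leading term satisfies a twisted centrality relation. This forces its support, after translation by the longest element, to be closed under cyclic rotation of reduced words. The argument (Theorem 4) works for every finite Coxeter group of rank three. In type $A_3$ it leaves seven coefficients to compute.

## 2. Syzygies of the nilCoxeter ring

Let $(W,\Sigma)$ be a Coxeter system. Let $\Lambda=\mathbb Z\langle\Sigma\rangle$, graded by word length and by $W$, and let $\Lambda_+$ be the span of the nonempty words. The *relations* are $q_s=ss$ and, for $s\neq t$ with $m_{st}<\infty$,
$$b_{st}=sts\cdots-tst\cdots\qquad(m_{st}\text{ letters in each word}).$$

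Let $\mathcal P$ be the free $\Lambda$-bimodule on symbols $[q_s]$ and $[b_{st}]=-[b_{ts}]$. Define the graded bimodule map $\partial:\mathcal P\to\Lambda$ by $\partial[f]=f$. Put $\mathcal K=\ker\partial$ and $\mathcal N=\Lambda/\partial\mathcal P$.

By the Matsumoto–Tits theorem, braid moves connect any two reduced words of an element, and transform any nonreduced word into one containing a square. Hence $\mathcal N$ has a $\mathbb Z$-basis $(n_w)_{w\in W}$. Reduced words of $w$ map to $n_w$, and nonreduced words map to zero.

Write $b_{st}=s\mathbf p-\mathbf ps^\dagger$, where $\mathbf p=tst\cdots$ has $m_{st}-1$ letters and $s^\dagger\in\{s,t\}$. Let $\mathcal K'\subset\mathcal K$ be the graded sub-bimodule generated by
$$x\,\partial y-(\partial x)\,y\qquad(x,y\in\mathcal P),\tag{2}$$
$$s[q_s]-[q_s]s,\qquad s[b_{st}]+[b_{st}]s^\dagger-[q_s]\mathbf p+\mathbf p[q_{s^\dagger}].\tag{3}$$

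Each braid move defines an element $\mathbf x[b_{st}]\mathbf y\in\mathcal P$ whose boundary is its target minus its source. Suppose $J=\{s,t,u\}$ generates a finite rank three subgroup $W_J$, with longest element $w_J$. Choose a closed path of braid moves among reduced words of $w_J$ in which exactly three moves change the last letter, in the pattern $s\to t\to u\to s$. Such a path exists by the Matsumoto–Tits theorem. Let $\zeta_J\in\mathcal K$ be the sum of its moves.

The following lemma is a linear form of the known principle that relations among Coxeter relations arise in rank at most three; compare [GGM].

**Lemma 1.** *We have $\mathcal K=\mathcal K'+\sum_{J,v}\mathbf v\zeta_J\Lambda$. Here $v$ runs over the minimal representatives of the cosets in $W/W_J$, and $\mathbf v$ is a reduced word of $v$.*

*Proof.* Put $\bar{\mathcal P}=\mathcal P/(\mathcal K'+\mathcal P\Lambda_+)$. By (2), this is a left $\mathcal N$-module. By (3), it satisfies $s[q_s]=0$ and $s[b_{st}]=-\mathbf p[q_{s^\dagger}]$. It is therefore spanned by the elements
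$$n_v[q_s]\quad(vs>v),\qquad n_v[b_{st}]\quad(vs>v,\ vt>v).$$

Up to sign, an element of the second kind is the class $e_w(s,t)=-e_w(t,s)$ of a braid move between reduced words of $w=vw_{\{s,t\}}$ which changes the last letter from $s$ to $t$.

If $J=\{s,t,u\}$ consists of right descents of $w$, then $W_J$ is finite and $w=vw_J$ with $v$ minimal in its coset. The class of $\mathbf v\zeta_J$ is then
$$\pm\big(e_w(s,t)+e_w(t,u)+e_w(u,s)\big).$$
Fix a right descent $s_w$ of each $w\ne1$. Modulo the classes of the $\mathbf v\zeta_J$, the group $\bar{\mathcal P}$ is spanned by the $n_v[q_s]$ with $vs>v$ and the $e_w(s_w,t)$.

The map $\partial$ induces a map
$$\bar{\mathcal P}\to\Lambda_+/(\partial\mathcal P)\Lambda_+=\bigoplus_s\mathcal N\otimes s.$$
It sends these spanning elements to $n_{vs}\otimes s$ and to $n_{wt}\otimes t-n_{ws_w}\otimes s_w$, which are linearly independent. So the image of $\mathcal K$ in $\bar{\mathcal P}$ is spanned by the $\mathbf v\zeta_J$.

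Finally, $\mathcal K\cap\mathcal P\Lambda_+=\mathcal K\Lambda_+$, as one sees by sorting words according to their last letter. Induction on degree finishes the proof. ∎

**Lemma 2.** *Let $W$ be finite of rank three, with longest element $w_0$. Put $\zeta=\zeta_\Sigma$ and $s^*=w_0sw_0$. For each $s\in\Sigma$ there is an integer $m$ with $\zeta s-m\,s^*\zeta\in\mathcal K'$.*

*Proof.* Lemma 1 gives $\mathcal K=\mathcal K'+\zeta\Lambda$. Reversal of words permutes the relations up to sign, so it extends to $\mathcal P$. It preserves $\mathcal K$, and it permutes the generators (2) and (3) up to sign. Therefore $\mathcal K=\mathcal K'+\Lambda\zeta^{\rm rev}$.

For degree reasons $\zeta^{\rm rev}\in\mathcal K'+\mathbb Z\zeta$. Hence $\zeta s\in\mathcal K'+\Lambda\zeta$. Now take the homogeneous component of length $\ell(w_0)+1$ and $W$-degree $w_0s=s^*w_0$. ∎

## 3. The rank three obstruction

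Let $A$ be any ring, with unital endomorphisms $\sigma_s$ and $\sigma_s$-derivations $\rho_s$ for $s\in\Sigma$. Let $T$ be generated by $A$ and symbols $H_s$, subject only to $H_sa=\sigma_s(a)H_s+\rho_s(a)$.

The products $H_{\mathbf x}$, over all words $\mathbf x$, form a left $A$-basis of $T$. To see this, let $T$ act on the free module on words by $H_s\cdot a\mathbf x=\sigma_s(a)\,s\mathbf x+\rho_s(a)\mathbf x$. Let $T_d$ be the span of the words of length at most $d$.

For each relation $f$, choose $\hat f\in T$ equal to $f$ plus a left $A$-combination of shorter words in the letters of $f$, with $\hat b_{ts}=-\hat b_{st}$. Let $I$ be the ideal these elements generate. Define
$$\operatorname{ev}:\mathcal P\to T,\qquad \mathbf x[f]\mathbf y\mapsto H_{\mathbf x}\hat fH_{\mathbf y}.$$
Let $I_d$ be the left $A$-span of $\operatorname{ev}(\mathcal P_{\le d})$. Then $T_1I_d+I_dH_s\subset I_{d+1}$.

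Choose a reduced word for each $w\in W$. Let $L$ be their left $A$-span, and put $L_d=L\cap T_d$. The *symbol map* $T_d\to A\otimes\mathcal N_d$ has kernel $I_d+T_{d-1}$. Consequently
$$T_d=L_d+I_d,\qquad L_d\cap I_d\subset L_{d-1}.\tag{4}$$
We say that $T/I$ is PBW if $L\cap I=0$.

The next proposition is a version of Elias's diamond lemma over an arbitrary ring. It also shows that the PBW property does not depend on the chosen words.

**Proposition 3.** *$T/I$ is PBW if and only if:*

- **(i)** *$\hat fa\in I_{\deg f}$ for all relations $f$ and all $a\in A$;*
- **(ii)** *$\operatorname{ev}(x)\in I_{\deg x-1}$ for each element $x$ in (3);*
- **(iii)** *$\operatorname{ev}(\zeta_J)\in I_{\deg\zeta_J-1}$ for each $J$.*

*Proof.* If $L\cap I=0$, then (4) gives $I\cap T_d=I_d$. This implies all three conditions.

For the converse, note that $0\to\mathcal K_d\to\mathcal P_d\to\Lambda_d\to\mathcal N_d\to0$ is an exact sequence of free abelian groups. It therefore remains exact after tensoring with $A$. For $x\in\mathcal P_d$, the degree $d$ part of $\operatorname{ev}(x)$ is $\partial x$. Hence
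$$I_d\cap T_{d-1}=I_{d-1}+A\operatorname{ev}(\mathcal K_d).\tag{5}$$

Condition (i) gives $I_dA\subset I_d$, so $I=\bigcup_dI_d$. A homogeneous element (2) of degree $d$ evaluates to
$$\operatorname{ev}(x)(\partial y-\operatorname{ev}y)+(\operatorname{ev}x-\partial x)\operatorname{ev}(y)\in I_{d-1}.$$
Thus (i) and (ii) imply
$$\operatorname{ev}(\mathcal K'_d)\subset I_{d-1}.\tag{6}$$

If (iii) also holds, then Lemma 1 and (5) give $I_d\cap T_{d-1}=I_{d-1}$ for all $d$. By (4), $L\cap I_d=L\cap I_{d-1}=\dots=0$. ∎

**Theorem 4.** *Let $W$ be finite of rank three, put $N=\ell(w_0)$, and assume (i) and (ii). Then $T_{N-1}=L_{N-1}\oplus I_{N-1}$.*

*Let $z=\sum z_wH_w\in L_{N-1}$ be the component of $\operatorname{ev}(\zeta)$. Suppose $z\neq0$, let $d$ be its degree, and put*
$$\Omega=\{u\in W:\ \ell(w_0u)=d,\ z_{w_0u}\ne0\}.$$
*Then $\Omega$ does not depend on the chosen reduced words, and $1\notin\Omega$. Moreover, every cyclic rotation of a reduced word of an element of $\Omega$ is a reduced word of an element of $\Omega$.*

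*Proof.* By Lemma 1, $\mathcal K_e=\mathcal K'_e$ for $e<N$, and $\mathcal K_N=\mathcal K'_N+\mathbb Z\zeta$. So (5) and (6) give
$$I_e\cap T_{e-1}=I_{e-1}\quad(e<N),\qquad I_N\cap T_{N-1}=I_{N-1}+Az.$$
Together with (4), this proves the direct sum decomposition and the equality $L_N\cap I_N=Az$.

Let $z'$ come from another choice of words, and let $e$ be the larger of the two degrees. Then $z-z'\in I_{N-1}\cap T_e=I_e$, so $z$ and $z'$ have the same degree and symbol. Thus $\Omega$ is independent of the choice. Also $1\notin\Omega$, because $d<N$.

Fix $s\in\Sigma$. By Lemma 2 and (6),
$$y:=zH_s-mH_{s^*}z\in I_N.$$
Since $y\in T_{d+1}$, we can write $y=l+i$ with $l\in L_{d+1}$ and $i\in I_{d+1}\subset I_N$. Then $l\in L_N\cap I_N=Az\subset T_d$. So the symbol of $y$ in degree $d+1$ vanishes:
$$\sum_{\ell(w)=d}z_w\otimes n_wn_s=m\sum_{\ell(w)=d}\sigma_{s^*}(z_w)\otimes n_{s^*}n_w .$$

Suppose $u\in\Omega$ has a reduced word $\mathbf xs$, and put $w=w_0u$. Then $ws>w$, so $n_{ws}$ has nonzero coefficient on the left. Comparing with the right side, $w'=s^*ws=w_0(sus)$ has length $d$ and $z_{w'}\ne0$. Hence $sus\in\Omega$ and $\ell(sus)=\ell(u)$. So $s\mathbf x$ is a reduced word of an element of $\Omega$. ∎

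Cyclic rotations are familiar from the study of conjugacy classes and of centres of Hecke and nilCoxeter algebras [GP, Br].

**Corollary 5.** *Let $W=\mathfrak S_4$, and assume (i) and (ii). Then $z=0$ if and only if its coefficients at*
$$12132,\quad32132,\quad32123,\quad2132,\quad3123,\quad1321,\quad121$$
*vanish. A different choice of reduced words may be used for each coefficient.*

*Proof.* Suppose $z\neq0$. Every element of $\mathfrak S_4$ has a reduced word with at most one letter 3. After rotation, $\Omega$ therefore contains an element with reduced word $\mathbf y$ or $\mathbf y3$, where $\mathbf y$ is a word in $1,2$.

The words $121$ and $1231$ (which represents $1213$) have nonreduced rotations. So $\Omega$ contains one of
$$1,\ 2,\ 3,\ 12,\ 21,\ 13,\ 23,\ 123,\ 213.$$
Now $12$ rotates to $21$, and $213=231$ rotates to $123$. Hence $\Omega$ contains one of $1,3,2,13,21,23,123$. Left multiplication by $w_0$ gives the seven listed elements, in that order. Since $\Omega$ is independent of choices, the corresponding coefficient is nonzero for every choice of words. ∎

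## 4. Proof of Theorem A

We apply Proposition 3 with $A=F^{\otimes n}$ and $W=\mathfrak S_n$. The maps $F^{\otimes m}\to F^{\otimes n}$, $x\mapsto x_i$, are split injective: multiplying adjacent factors gives a retraction. So an equation on $m$ strands may be tested at any position in $A$.

Below we reduce each element occurring in (i) and (ii) to an element of $L$, modulo the required $I_d$. The vanishing of the result is sufficient for the condition in question, and necessary for the PBW property.

### 4.1. Two and three strands

Let $\hat q=H^2-SH-R$. The coefficients of $H$ and $1$ in $\hat qa-\sigma^2(a)\hat q$ give (Q1) and (Q2). Those in $H\hat q-\hat qH$ give (Q3) and (Q4).

Let $|i-j|>1$. Then $\hat b_{ij}a=\sigma_i\sigma_j(a)\hat b_{ij}$, and the second element of (3) evaluates to $S_i\hat b_{ij}\in I_2$. These impose no conditions.

For $\{i,j\}=\{1,2\}$ we have, modulo $I_2$,
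$$\begin{aligned}H_{jij}a\equiv{}&\sigma_{jij}(a)H_{jij}+\rho_j\sigma_{ij}(a)H_{ij}+\sigma_{ji}\rho_j(a)H_{ji}+\sigma_j\rho_i\sigma_j(a)(S_jH_j+R_j)\\&+(\rho_{ji}\sigma_j+\sigma_j\rho_{ij})(a)H_j+\rho_j\sigma_i\rho_j(a)H_i+\rho_{jij}(a).\end{aligned}$$
Insert this into $(H_{212}-H_{121}-X)a$ and replace $H_{212}$ by $H_{121}+X$. The coefficients of $H_{121},H_{12},H_1,1$ give (B0)–(B3). Those of $H_{21},H_2$ give the mirrors of (B1), (B2). Given (B0), equation (B3) is equivalent to its mirror.

For $(s,t)=(1,2)$, the second element of (3) evaluates to
$$H_1X+XH_2+(S_1H_1+R_1)H_{21}-H_{21}(S_2H_2+R_2).$$
Modulo $I_3$,
$$\begin{aligned}
H_1X\equiv{}&\sigma_1(C)(S_1H_{12}+R_1H_2)+\rho_1(C)H_{12}+\sigma_1(\bar C)H_{121}+\rho_1(\bar C)H_{21}\\
&+\sigma_1(D)(S_1H_1+R_1)+\rho_1(D)H_1+\sigma_1(\bar D)H_{12}+\rho_1(\bar D)H_2\\&+\sigma_1(E)H_1+\rho_1(E),\\
XH_2\equiv{}&CH_1(S_2H_2+R_2)+\bar C(H_{121}+X)+DH_{12}+\bar D(S_2H_2+R_2)+EH_2,\\
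H_{21}S_2H_2\equiv{}&\sigma_{21}(S_2)(H_{121}+X)+\rho_2\sigma_1(S_2)H_{12}\\&+\sigma_2\rho_1(S_2)(S_2H_2+R_2)+\rho_{21}(S_2)H_2,\\
H_{21}R_2={}&\sigma_{21}(R_2)H_{21}+\rho_2\sigma_1(R_2)H_1+\sigma_2\rho_1(R_2)H_2+\rho_{21}(R_2).
\end{aligned}$$
The coefficient of $H_{121}$ gives (B4). Given (B4), those of $H_{21},H_{12},H_1,H_2,1$ give (B5)–(B9). The pair $(s,t)=(2,1)$ gives their mirrors.

This proves parts 1 and 2. From now on assume (Q) and (B). Then (i) and (ii) hold, also for the presentation attached to any parabolic subgroup.

### 4.2. The obstruction

If $J$ has type $A_1^3$, then $\operatorname{ev}(\zeta_J)=0$.

Suppose $J=\{i,i+1,j\}$ has type $A_2\times A_1$. Use the path which applies the cubic move, carries $j$ across the word, undoes the cubic move, and carries $j$ back. It evaluates to $\pm(H_jX_i-X_iH_j)$. This lies in $I_3$, because $H_j$ commutes with the coefficients of $X_i$.

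It remains to treat $J=\{1,2,3\}$. We use the following path, in which $\sim$ denotes commutations:
$$\begin{aligned}&121321\to212321\to213231\sim231213\to232123\to323123\sim321323\\&\qquad\to321232\to312132\sim132312\to123212\to123121\sim121321.\end{aligned}$$
Its last letter changes exactly three times. It evaluates to $-Z$, where
$$\begin{aligned}Z={}&X_1H_{321}+H_{21}X_2H_1+H_{23}X_1H_3+X_2H_{123}\\&-H_{321}X_2-H_3X_1H_{32}-H_1X_2H_{12}-H_{123}X_1.\end{aligned}\tag{7}$$
We must show that the seven coefficients in Corollary 5 give (Z). All computations take place in $T_5/I_5$, on the letters $1,2,3$. The mirror of $Z$ is $-Z$, so five coefficients suffice.

Call a word *$v$-free* if none of its subsequences is a reduced word of $v$. This property is preserved by deleting letters and by braid moves. Moving coefficients to the left only deletes letters, and the lower terms of each relation are subsequences of its leading words. So the normal form of a $v$-free word contains only $v$-free words. We may therefore discard such words when computing any other coefficient.

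### 4.3. The coefficients at 12132 and 2132

Work modulo $2132$-free words. Multiplication on either side by $H_1$ or $H_3$ preserves them. Put $\omega=H_{2132}$. Then
$$Q:=X_2H_{12}+H_{23}X_1\equiv P\omega,\qquad\bar Q:=X_1H_{32}+H_{21}X_2\equiv\bar P\omega.$$
Two cubic moves give $\omega H_3=H_1\omega+\bar Q$, and similarly $\omega H_1=H_3\omega-Q$. By (7),
$$Z=\bar QH_1+QH_3-H_3\bar Q-H_1Q.$$
Hence
$$Z\equiv\big(\bar P(H_3-P)+P(H_1+\bar P)-H_3\bar P-H_1P\big)\omega.$$
The coefficients of $H_1\omega$, $H_3\omega$ and $\omega$ give (Z1), (Z1′) and (Z3).

### 4.4. The coefficients at 32123 and 3123

Work modulo $123$-free words. They are preserved by left multiplication by $H_2,H_3$ and by right multiplication by $H_1,H_2$. Put
$$\Pi=H_{123},\qquad K_1=H_2-C_1,\qquad K_2=H_3-\beta.$$
We have $X_1H_3\equiv C_1\Pi$, $H_1X_2\equiv\beta\Pi$ and $\Pi a\equiv\pi(a)\Pi$. The cubic relations then give $\Pi H_i\equiv K_i\Pi$ for $i=1,2$.

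Each term of (7) is thus congruent to $M\Pi$, with $M$ as in the following table.

| Sign | $M$ | Coefficient of $H_{32}$ | Coefficient of $H_3$ |
|---|---|---|---|
| + | $C_1K_2K_1$ | $C_1$ | $-C_1\sigma_3(C_1)$ |
| + | $H_2\beta K_1$ | $0$ | $0$ |
| + | $H_{23}C_1$ | $0$ | $\rho_2\sigma_3(C_1)$ |
| + | $X_2$ | $\bar C_2$ | $\bar D_2$ |
| − | $H_{32}\beta$ | $\sigma_{32}(\beta)$ | $\sigma_3\rho_2(\beta)$ |
| − | $H_3C_1K_2$ | $0$ | $\sigma_3(C_1)S_3+\rho_3(C_1)-\sigma_3(C_1\beta)$ |
| − | $\beta K_1K_2$ | $0$ | $-\beta C_1$ |
| − | $X^\pi$ | $\pi(\bar C_1)$ | $\pi(\bar D_1)-\pi(C_1)C_1-\pi(\bar C_1)\sigma_3(C_1)$ |

Here $X^\pi$ is obtained from $X_1$ by applying $\pi$ to its coefficients and replacing $H_i$ by $K_i$. The signed sums of the last two columns give (Z2) and (Z4). The mirror computation gives (Z4′) at $1321$.

### 4.5. The coefficient at 121

Use the reduced words $\mathbf y,\mathbf y3,\mathbf y32,\mathbf y321$, where $\mathbf y\in\{\emptyset,1,2,12,21,121\}$. Let $\theta:T_5/I_5\to A$ be the coefficient of $H_{121}$. It is left $A$-linear and has the following properties.

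(a) On words of length at most three, $\theta$ equals $1$ at $121$ and $212$, and $0$ elsewhere.

(b) $\theta$ vanishes on every word of length four containing 3. Indeed, applying a relation to such a word produces words of length three or four only if they still contain 3.

(c) $\theta(\mathbf y3\mathbf y')=0$ if $\mathbf y$ is any word in $1,2$ and $\mathbf y'\in\{\emptyset,1,2,12,21,121\}$. To see this, commute an initial 1 of $\mathbf y'$ past the 3, and reduce the prefix.

(d) Applying one or two relations gives $\theta(1212)=U$, $\theta(2121)=\bar U$ and $\theta(1221)=\sigma_1(S_2)$.

Among the words of length five in (7), those not covered by (c) reduce as follows.

| Word | Equal in $T_5/I_5$ to | $\theta$ |
|---|---|---|
| 23123 | $H_{21232}+H_{21}X_2$ | $\sigma_{21}(D_2)$ |
| 23213 | $H_{22321}+H_2X_2H_1$ | $0$ |
| 32123 | $H_{12321}+H_1X_2H_1+H_3X_1H_3$ | $\sigma_1(D_2)$ |
| 32132 | $H_{23121}+H_{23}X_1+X_2H_{12}$ | $G$ |
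| 31232 | $H_{123}(S_2H_2+R_2)+H_1X_2H_2$ | $0$ |
| 13212 | $H_{13121}+H_{13}X_1$ | $\sigma_1(\kappa)$ |

Moving the coefficients in (7) to the left now gives
$$\begin{aligned}
\theta(X_1H_{321})&=0,\\
\theta(H_{21}X_2H_1)&=\sigma_{21}(D_2)\bar U+\rho_2\sigma_1(D_2),\\
\theta(H_{23}X_1H_3)&=\sigma_{23}(C_1)\sigma_{21}(D_2),\\
\theta(X_2H_{123})&=C_2\sigma_{21}(D_2)+\bar C_2\sigma_1(D_2),\\
\theta(H_{321}X_2)&=\sigma_{321}(C_2)\sigma_1(D_2)+\sigma_{321}(\bar C_2)G+\rho_3\sigma_{21}(D_2),\\
\theta(H_3X_1H_{32})&=\sigma_3(\bar C_1)G,\\
\theta(H_1X_2H_{12})&=\sigma_1(\bar C_2\kappa)+\sigma_1(D_2)U+\rho_1(D_2),\\
\theta(H_{123}X_1)&=\sigma_{12}\rho_3(C_1)U+\rho_1\sigma_2\rho_3(C_1)+\sigma_1\big(\sigma_2(\kappa)S_2+\rho_2(\kappa)\big)+\sigma_{12}\rho_3(D_1).
\end{aligned}$$
Equating the sum of the first four lines with the sum of the last four gives (Z5). Corollary 5 and Proposition 3 complete the proof of Theorem A. ∎

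## 5. Proofs of Theorems C and D

We use the substitution $h_i=H_i-r_i$ from [M].

**Lemma 6.** *If $\rho=\rho_r$, this substitution identifies $\mathcal H_n$ with the algebra of the datum $(\sigma,0,\Delta,\gamma,C',\bar C',\Gamma,\bar\Gamma,\Xi)$, where*
$$\begin{aligned}
\Delta&=S-r-\sigma(r),\qquad\gamma=R+(\sigma(r)+\Delta)r,\\
C'&=C-r_2+\sigma_{12}(r_1),\qquad \bar C'=\bar C+r_1-\sigma_{21}(r_2),\\
\Gamma&=D+Y+\sigma_1(r_2)\Delta_1+C\sigma_1(r_2)+\bar Cr_2,\\
\bar\Gamma&=\bar D-\bar Y-\sigma_2(r_1)\Delta_2+Cr_1+\bar C\sigma_2(r_1),\\
\Xi&=E-B+\Gamma r_1+\bar\Gamma r_2-C\sigma_1(r_2)r_1-\bar C\sigma_2(r_1)r_2 .
\end{aligned}$$
*One presentation is PBW if and only if the other is.*

*Proof.* We have $h_ia=\sigma_i(a)h_i$ and $h_i^2=\Delta_ih_i+\gamma_i$, and distant $h_i$ commute. For $\{i,j\}=\{1,2\}$,
$$H_{ij}=h_{ij}+\sigma_i(r_j)h_i+r_ih_j+r_ir_j,$$
$$\begin{aligned}H_{iji}={}&h_{iji}+\sigma_{ij}(r_i)h_{ij}+r_ih_{ji}+\sigma_i(r_j)(\Delta_ih_i+\gamma_i)\\&+(r_ir_j+\sigma_i(r_jr_i))h_i+r_i\sigma_j(r_i)h_j+r_ir_jr_i.\end{aligned}$$
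Substitution into the cubic relation gives the stated coefficients. The passage from $(H_w)$ to $(h_w)$ is unitriangular with respect to length, so it preserves the PBW property. ∎

**Proof of Theorem C.** Since $r$ slides, $C'=\bar C'=0$. We apply Theorem A to the new datum.

Equations (Q1) and (Q2) say that $\Delta$ is $\sigma$-central and $\gamma$ is $\sigma^2$-central. In particular $\Delta^2=\sigma(\Delta)\Delta$. So (Q3) and (Q4) become $\sigma(\gamma)=\gamma$ and $(\sigma(\Delta)-\Delta)\gamma=0$.

Equations (B0) and (B1) hold. Equations (B4), (B5) and their mirrors say that $\Delta$ and $\gamma$ slide. Equation (B6) and its mirror say that $\Gamma=-\sigma_1(\bar\Gamma)$ and $\bar\Gamma=-\sigma_2(\Gamma)$. Equivalently,
$$\bar\Gamma=-\sigma_2(\Gamma),\qquad\sigma_{12}(\Gamma)=\Gamma.$$
Equation (B2) says that $\Gamma$ is $\sigma_{12}$-central. This implies its mirror, that $\bar\Gamma$ is $\sigma_{21}$-central.

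Since $\Delta_1\Gamma=\sigma_1(\Gamma)\Delta_1$, equation (B7) becomes $\Xi=0$, and then (B3) holds. Equations (B8) and (B9) follow, because
$$\bar\Gamma\Delta_2=\Delta_1\bar\Gamma,\qquad\bar\Gamma\gamma_2=\gamma_1\bar\Gamma=\sigma_1^2(\bar\Gamma)\gamma_1=-\sigma_1(\Gamma)\gamma_1 .$$
The mirrors of (B7)–(B9) follow symmetrically.

Equations (Z1), (Z1′), (Z2) and (Z3) are trivial. Since $\sigma_{123}\sigma_2=\sigma_3\sigma_{123}$, equations (Z4) and (Z4′) say that $\Gamma$ slides.

Finally, (Z5) reads $\sigma_{21}(\Gamma_2)\Delta_2=\sigma_1(\Gamma_2)\Delta_1$. Its right side equals $\Delta_1\Gamma_2$. Using $\Delta_2=\sigma_{123}(\Delta_1)$, its left side equals
$$\Delta_2\sigma_1(\Gamma_2)=\sigma_1\big(\sigma_{23}(\Delta_1)\Gamma_2\big)=\sigma_1(\Gamma_2\Delta_1)=\sigma(\Delta)_1\Gamma_2.$$
The last step uses that $\sigma(\Delta)$ is also $\sigma$-central. So (Z5) becomes $(\sigma(\Delta)-\Delta)_1\Gamma_2=0$.

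Solving the formulas of Lemma 6 for $S,R,D,\bar D,E$ gives the theorem. ∎

**Proof of Theorem D.** We use a standard argument for skew derivations. Applying $\rho$ to $c_1a=ac_1$ gives
$$(c_1-c_2)\rho(a)=\rho(c_1)a-\sigma(a)\rho(c_1).$$
Hence $\rho=\rho_r$.

By flatness, the elements $c_i-c_j$ with $i\neq j$ are central non-zero-divisors of $A$. Let $A'\supset A$ be the localization at all of them. The maps $\sigma_i$ and $\rho_i=\rho_{r_i}$ extend to $A'$ and define an algebra $\mathcal H_n'$.

We claim that $\mathcal H_n$ is PBW if and only if $\mathcal H'_n$ is. If the $H_w$ are independent in $\mathcal H'_n$, they are independent in $\mathcal H_n$.

Conversely, suppose $\mathcal H_n$ is PBW. Conditions (ii) and (iii) persist over $A'$. By §4.1,
$$\hat fa-\sigma_f(a)\hat f\in I_{\deg f-1}\qquad(a\in A),$$
where $\sigma_f$ is the product of the $\sigma_i$ along a leading word of $f$. Take $a$ to be a denominator, and multiply by $\sigma_f(a)^{-1}$ on the left and $a^{-1}$ on the right. For $\deg f=2$ this proves (i) over $A'$, since $I_1=0$. The localized $I_2$ is therefore a right $A'$-module, and the same argument proves (i) for $\deg f=3$. Proposition 3 gives the claim.

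The computations of §4 remain valid over $A'$, since operators and coefficients on disjoint strands still commute. Apply Lemma 6 there. Equations (Q1), (B1)–(B3) and their mirrors say that
$$\Delta_1,\ C',\ \bar C',\ \Gamma,\ \bar\Gamma,\ \Xi$$
are $g$-central for $g=\sigma_1,\sigma_2,\sigma_1,\sigma_{12},\sigma_{21},\sigma_{121}$ respectively.

Each such $g$ sends some $c_i$ to a different $c_j$. As in [M], a $g$-central element is then killed by $c_i-c_j$, so it is zero. Once these six elements vanish, the remaining equations say exactly that $\gamma$ is $\sigma^2$-central, is $\sigma$-invariant and slides. Lemma 6 now gives the stated formulas. ∎

## 6. Examples and the proof of Theorem B

Let $\Bbbk$ be a field of characteristic zero, and let $\tau$ denote the flip.

Take $F=\Bbbk\oplus V$ with $V^2=0$, graded with $V$ in degree one. Set $S=R=E=0$, and choose $C,\bar C,D,\bar D\in V^{\otimes3}$. Assume that $\sigma$ preserves the augmentation and equals $\tau$ on $V^{\otimes2}$. Assume also that $\rho$ raises degree by one.

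Elements of positive degree in $F^{\otimes3}$ annihilate $V^{\otimes3}$. So (Q) and (B) reduce to the following equations and their mirrors:
$$\sigma\rho+\rho\sigma=0,\quad\sigma_{121}=\sigma_{212},\quad\rho_2\sigma_{12}=\sigma_{12}\rho_1,\quad\rho_2\sigma_1\rho_2=\rho_{12}\sigma_1+\sigma_1\rho_{21},\tag{8}$$
$$\tau_1(\bar C)=-\bar C,\qquad D=-\tau_1(\bar D).\tag{9}$$
In (Z), every product of two parameters vanishes, since $F^{\otimes4}$ has top degree four.

### 6.1. Cyclic cocycles

Let $V$ be the dual of a finite-dimensional associative algebra $\mathfrak a$, not necessarily unital. Let $\delta:V\to V\otimes V$ be dual to its product. Set
$$\sigma=\tau,\quad\rho(1\otimes v)=\delta(v),\quad\rho(v\otimes1)=-\tau\delta(v),\quad\rho(1)=\rho(V\otimes V)=0.\tag{10}$$
This $\rho$ is a $\tau$-derivation, because every term of the Leibniz rule vanishes on two elements of positive degree.

**Proposition 7.** *Use (10), with $S=R=E=C=\bar C=0$ and $\bar D=-\tau_2(D)$. Regard $D\in V^{\otimes 3}$ as a trilinear form on $\mathfrak a$. Then $\mathcal H_3$ is PBW if and only if $D$ is cyclically invariant. For $n\ge4$, $\mathcal H_n$ is PBW if and only if, in addition,*
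$$D(ab,c,d)-D(a,bc,d)+D(a,b,cd)-D(da,b,c)=0,$$
*that is, if and only if $D$ is a cyclic 2-cocycle in the sense of Connes.*

*Proof.* The first three equations of (8) are immediate. The fourth needs checking only in degree one. Write the iterated coproduct of $v$ as $v'v''v'''$, omitting tensor signs.

| Input | $\rho_2\sigma_1\rho_2$ | $\rho_{12}\sigma_1$ | $\sigma_1\rho_{21}$ |
|---|---|---|---|
| $1\otimes1\otimes v$ | $v'v''v'''$ | $v'v''v'''$ | $0$ |
| $1\otimes v\otimes1$ | $-v'''v'v''$ | $0$ | $-v'''v'v''$ |
| $v\otimes1\otimes1$ | $0$ | $-v''v'''v'$ | $v''v'''v'$ |

The mirrors follow by reversing tensor factors. Equation (9) and its mirror amount to cyclic invariance of $D$.

Every element slides for the flip, so (Z) reduces to (1). Evaluated on $(a,b,c,d)$, the right side of (1) is
$$D(ab,c,d)-D(a,bc,d)+D(a,b,cd)-D(b,c,da),$$
and the left side is zero. ∎

These algebras are not TIC algebras, since $c_1-c_2$ is nilpotent for every $c\in F$. For $D\ne0$ their braid relation is deformed.

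### 6.2. Proof of Theorem B

Let $V$ have basis $x,u,v$, and put $y=u\otimes v-v\otimes u$. Unspecified parameters are zero. Every choice below satisfies (9) and its mirror.

First take $\rho=0$. For scalars $\lambda,\mu$ define
$$\sigma(x\otimes1)=1\otimes x+\lambda\,v\otimes v,\qquad\sigma(1\otimes x)=x\otimes1+\mu\,v\otimes v,$$
and let $\sigma=\tau$ on the other basis tensors. This is an automorphism, because $v\otimes v$ annihilates the augmentation ideal.

Both $\sigma_{121}$ and $\sigma_{212}$ send $x_1,x_2,x_3$ respectively to
$$x_3+\lambda(v_1+v_2)v_3,\qquad x_2+\lambda v_1v_2+\mu v_2v_3,\qquad x_1+\mu v_1(v_2+v_3).$$
They also agree on the $u_i$ and $v_i$. So (8) holds.

**Equations (Z1), (Z1′), (Z2).** Take $C=x\otimes y$. Then $P=(1\otimes x+x\otimes1)\otimes y$, and
$$\sigma_1(P)-P=(\lambda+\mu)\,v\otimes v\otimes y,\qquad\sigma_{321}(C_2)-C_1=\mu\,v\otimes y\otimes v.$$
The five equations other than (Z1) and (Z2) are trivial. So $(\lambda,\mu)=(1,0)$ violates only (Z1), and $(1,-1)$ violates only (Z2). Symmetrically, $C=0$ and $\bar C=y\otimes x$ with $(\lambda,\mu)=(0,1)$ violates only (Z1′).

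**Equations (Z4), (Z4′).** Take
$$D=-\bar D=x\otimes v\otimes v+v\otimes x\otimes v+v\otimes v\otimes x.$$
Then $\sigma_{123}(D_1)-D_2=3\lambda v^{\otimes4}$ and $\sigma_{321}(D_2)-D_1=3\mu v^{\otimes4}$. So $(1,0)$ violates only (Z4), and $(0,1)$ violates only (Z4′).

For the last two equations use (10), with the coassociative coproduct $\delta(x)=u\otimes v$, $\delta(u)=\delta(v)=0$.

**Equation (Z3).** Take $C=x\otimes y$. Then $\bar P=0$ and $\rho_1(P)=y\otimes y\ne0$, so (Z3) fails. Equations (Z1), (Z1′) and (Z2) hold by the formulas above with $\lambda=\mu=0$. In (Z4), (Z4′) and (Z5), the map $\delta$ is applied only to $u$ or $v$, so all terms vanish.

**Equation (Z5).** Take $D=-\bar D=x^{\otimes3}$. The cocycle expression in Proposition 7 equals $1$ on the dual basis vectors $(u^*,v^*,x^*,x^*)$. So only (Z5) fails. ∎

### 6.3. The last condition of Theorem C is needed

Choose a nonzero function $g:\{1,2\}^4\to\Bbbk$ with $g(j,k,l,i)=-g(i,j,k,l)$. For example, take one supported on the rotations of $(1,1,1,2)$.

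Let $F$ have basis $1,e_l,d_{jk},w_i$, with all indices in $\{1,2\}$. Define
$$d_{jk}e_l=\sum_ig(j,k,i,l)w_i,\qquad e_ld_{jk}=\sum_ig(i,j,k,l)w_i,$$
and let all other products of nonidentity basis elements vanish. All triple products of such elements vanish, so $F$ is associative. Take $\sigma=\tau$, $r=\gamma=0$, and
$$\Delta=\sum_l(e_l\otimes w_l-w_l\otimes e_l),\qquad\Gamma=(1+\sigma_{12}+\sigma_{12}^2)\sum_{j,k}d_{jk}\otimes w_j\otimes w_k.$$

The multiplication table gives $\Delta a_1=a_2\Delta$ and $\Gamma a_1=a_2\Gamma$ for all $a\in F$. Antisymmetry of $\Delta$ and cyclic invariance of $\Gamma$ then give the required centrality. All conditions of Theorem C hold except the last:
$$(\sigma(\Delta)-\Delta)_1\Gamma_2=2\sum_{i,j,k,l} g(i,j,k,l)\,w_l\otimes w_i\otimes w_j\otimes w_k\ne0.$$
By the proof of Theorem C, $\mathcal H_3$ is PBW and $\mathcal H_4$ is not. Thus the four-strand obstruction occurs even when $\sigma$ is the flip and $\rho=0$.
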